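\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}_\mathrm{m}}
\newcommand{\alg}{\overline{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
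\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Multiplicative relations among isogenous $j$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $j$-invariants of $n$ pairwise isogenous elliptic curves satisfy at most one independent multiplicative relation, unless two of the curves are linked by an isogeny of degree bounded in terms of $n$. The same holds for the values of any weight zero Borcherds product with a zero or pole at the cusp. For every $n$, this proves the case of strongly special curves in Pink's conjecture for the subvarieties of $Y(1)^n\times\G^n$ attached to these functions by Pila--Tsimerman and Fowler. The main step is a bound for the common denominator of two isogenous $j$-invariants, with an error polynomial in their degree. It does not require the pair to lie on a fixed curve.
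\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $j\colon\h\to\C$ for the elliptic modular function and $E_x$ for an elliptic curve with invariant $x\in\C$. We call $x$ \emph{special}, or a singular modulus, if $E_x$ has complex multiplication. We call $x$ and $y$ \emph{isogenous} if $E_x$ and $E_y$ are, and then $N(x,y)$ denotes the least degree of an isogeny between them. The starting point for this article is a theorem of Pila and Tsimerman.

\begin{thm}[{\cite[Theorem~1.2]{PT}}]\label{thm:PT}
For each $n$, only finitely many $n$-tuples of distinct singular moduli are multiplicatively dependent while all their proper subtuples are independent.
\end{thm}

Fowler \cite{Fowler} carried this over to a wide class of modular functions $f=R(j)$, including Borcherds products. Such statements belong to the Zilber--Pink conjecture for
\[V_n=\{(x_1,\ldots,x_n,R(x_1),\ldots,R(x_n))\}\subset Y(1)^n\times\G^n,\]
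which is \cite[Conjecture~6.1]{Fowler}. For the functions of his class defined over $\alg$, Fowler proved the conjecture when $n\le2$. For general $n$, the results of \cite{PT,Fowler,AEF} concern tuples of special points.

The next case is that of tuples on a special curve, where $x_1,\ldots,x_n$ are isogenous but need not be special. One multiplicative relation is then to be expected, and two are unlikely. The difficulty is that the heights of the $x_i$ are no longer controlled by their degrees. We treat this case for all $n$ and for the following functions.

\begin{definition}
A modular function $f=R(j)$ is \emph{admissible} if
\[R(X)=c\prod_{z\in Z}(X-z)^{e_z},\]
where $c\in\alg^\times$, $Z$ is a finite set of singular moduli, $e_z\in\Z$ and $\sum e_z\ne0$.
\end{definition}

Examples are $j$, the Hilbert class polynomials in $j$, and those Borcherds products of \cite[\S3]{Fowler} which have a zero or pole at the cusp.

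\begin{thm}\label{thm:main}
Let $f=R(j)$ be admissible and $n\ge2$. There exists $N_0=N_0(f,n)$ with the following property. Let $x_1,\ldots,x_n\in\C$ be pairwise isogenous, with $R(x_i)\ne0,\infty$ and $N(x_i,x_k)>N_0$ for all $i\ne k$. Then the multiplicative group generated by $R(x_1),\ldots,R(x_n)$ has rank at least $n-1$.
\end{thm}

The constant $N_0$ does not depend on the isogeny class or on its field of definition. Remark~\ref{rmk:sharp} shows that neither the rank nor the condition on the degrees can be dispensed with.

We deduce Theorem~\ref{thm:main} from a height inequality. Let $h$ be the absolute logarithmic Weil height. A sum $\sum_v$ over the places of a number field $F$ always carries the weights $[F_v:\Q_v]/[F:\Q]$. Put $t_\infty(x)=1/x$ and $t_z(x)=x-z$ for $z\in\alg$, and define
\[\lambda_{z,v}(x)=\log^+|t_z(x)|_v^{-1},\qquad G_z(x,y)=\sum_v\min\{\lambda_{\infty,v}(x),\lambda_{z,v}(y)\}.\]
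Thus $G_\infty(x,y)=h(x)+h(y)-h(1:x:y)$ measures the common denominator of $x$ and $y$, archimedean places included. Trivially $G_z(x,y)\le h(x)$.

\begin{thm}\label{thm:gcd}
Let $z$ be $\infty$ or a singular modulus, and let $\epsilon>0$. There exists $\kappa=\kappa(z,\epsilon)$ such that
\[G_z(x,y)\le\epsilon h(x)+\bigl(2[\Q(x,y):\Q]\bigr)^\kappa\]
for all non-special isogenous $x,y\in\alg$ with $N(x,y)>\kappa$.
\end{thm}

This is a modular counterpart of the greatest common divisor bound of Bugeaud, Corvaja and Zannier \cite{BCZ}. It also applies to subvarieties of $Y(1)^n$ of any dimension. By a \emph{coordinate line} we mean a line on which all coordinates but one are constant.

\begin{thm}\label{thm:pure}
Let $V\subset Y(1)^n$ be a subvariety over $\alg$ of codimension at least $2$. Suppose that every complex point of the closure of $V$ in $(\PP^1)^n$ with $x_1=\infty$ has another coordinate which is $\infty$ or special. Then there exists $N_0$ such that every $x\in V(\alg)$ with pairwise isogenous coordinates either satisfies $N(x_i,x_k)\le N_0$ for some $i\ne k$, or lies on a coordinate line contained in $V$.
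\end{thm}

The hypothesis holds, for instance, if $V$ satisfies one equation which is monic in $x_1$.

Earlier height bounds for isogeny relations in $Y(1)^n$ concern points on a fixed curve. Habegger and Pila \cite{HP12} treated asymmetric curves. Using Andr\'e's $G$-function method \cite{AndreG}, Daw and Orr \cite{DO} treated curves through $(\infty,\ldots,\infty)$, and Papas \cite{Papas24} allowed the boundary point to have special coordinates. Recently Papas \cite{Papas26} settled all curves in $Y(1)^3$, building on \cite{OpenAI}. According to \cite{semiab}, Alp\"oge has announced a proof of the Zilber--Pink conjecture for mixed Shimura varieties, but without publishing it. We make no use of that announcement. We do not prove the whole conjecture for $V_n$; Section~\ref{sec:ZP} says what is left.

The proof of Theorem~\ref{thm:gcd} goes as follows. Finite places are dealt with directly. At an archimedean place where $(x,y)$ is close to $(\infty,z)$, the isogeny has an integer invariant $I$. Runge's method on congruence covers shows that the places where the primes dividing $I$ form an unlikely pattern contribute little to $G_z$. Each prime $\ell$ saves only a factor of about $1-1/\ell$, but this suffices because $\sum1/\ell$ diverges. To keep the bound polynomial in the degree, we show that the conjugates close to $(\infty,z)$ are linked by isogenies of small degree, and study them in the $\ell$-isogeny trees.

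Several ingredients are borrowed. For Runge's method see \cite{Bombieri,BP,Levin}. Using two isogenies to obtain one Galois-invariant relation is the \'etale form of the elimination of $2\pi i$ in \cite{AndreG,DO}. A descent to subvarieties of controlled degree and height appears in \cite{OpenAI}. The irreducibility of Hecke covers of a curve was exploited by Edixhoven \cite{Edixhoven}, and the centre of a Galois orbit in an isogeny tree by Elkies \cite{Elkies}. The final counting argument follows \cite{HP16}.

Section~\ref{sec:cusp} defines $I$, and Section~\ref{sec:runge} contains the form of Runge's method that we need. Theorem~\ref{thm:gcd} is proved in Section~\ref{sec:gcd}. Section~\ref{sec:ax} supplies a uniform Ax--Schanuel statement, which is used in Section~\ref{sec:tuples} to prove Theorems~\ref{thm:main} and~\ref{thm:pure}. Throughout, $\alg\subset\C$, $\Phi_N$ is the $N$th modular polynomial, and definability refers to $\R_{\mathrm{an},\exp}$.

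\section{Isogenies near the cusp}\label{sec:cusp}

We use two estimates for isogenous $x,y\in\alg$. With $D=[\Q(x,y):\Q]$ and an absolute constant $c$, they are
\begin{align}
N(x,y)&\le\bigl(2D(1+h(x))\bigr)^c,\label{eq:MW}\\
|h(x)-h(y)|&\le12\log N(x,y)+c.\label{eq:Paz}
\end{align}
The first is the Masser--W\"ustholz isogeny estimate in the form \cite[Th\'eor\`eme~1.4]{GR}. The second is \cite[Theorem~1.1]{Pazuki}.

Let $z$ be $\infty$ or a singular modulus. Implied constants may depend on $z$. For complex $x$ we write $\lambda_z(x)=\log^+|t_z(x)|^{-1}$, and we say that $x$ is \emph{near} $z$ if $\lambda_z(x)$ exceeds a sufficiently large constant. In that case we write $x=j(\tau)$ as follows.
\begin{itemize}
\item If $z=\infty$, then $\im\tau>2$ and $\lambda_\infty(x)=2\pi\im\tau+O(1)$. We put $Q_\infty(p,q)=q^2$.
\item If $z=j(\tau_z)$, then $\tau$ lies in a small disc about $\tau_z$, and $\lambda_z(x)=-e\log d(\tau,\tau_z)+O(1)$. Here $d$ is the hyperbolic distance and $e$ is the ramification index of $j$ at $\tau_z$. We let $Q_z(p,q)$ be the primitive positive integral form proportional to $|p+q\tau_z|^2$.
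\end{itemize}
Identify $\Z^2$ with $\Z+\Z\tau$ by $(p,q)\mapsto p+q\tau$, and put $\delta=(1,0)$. The point $\tau$ is unique up to the stabiliser of $\infty$ or of $\tau_z$ in $\SL_2(\Z)$. This stabiliser preserves $Q_z$, and it preserves $\pm\delta$ when $z=\infty$.

Now let $x=j(\tau)$ and $y=j(\tau')$ be non-special and isogenous, with $(x,y)$ near $(\infty,z)$. The cyclic isogeny $E_x\to E_y$ is unique up to sign and has degree $N=N(x,y)$. It is multiplication by a complex number $\alpha$, and it induces an integer matrix $a$ of determinant $N$. Define
\[I(x,y)=Q_z(a\delta)\in\Z_{\ge0}.\]
We have $|\alpha|^2\im\tau=N\im\tau'$, where $\alpha=p+q\tau'$ and $(p,q)=a\delta$. Therefore
\begin{equation}\label{eq:I}
I(x,y)\im\tau\ll N,\qquad\text{and}\qquad I(x,y)\im\tau\,\im\tau'\le N\quad\text{if }z=\infty.
\end{equation}

For algebraic $x,y$, call a place \emph{essential} if it comes from a complex embedding $\sigma$ such that $(\sigma x,\sigma y)$ is near $(\infty,\sigma z)$ and $I(\sigma x,\sigma y)\ne0$.

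\begin{lem}\label{lem:easy}
Let $x,y\in\alg$ be non-special and isogenous, and let $N=N(x,y)$. The places which are not essential contribute $O(N^{-1/4}h(x)+1)$ to $G_z(x,y)$.
\end{lem}

\begin{proof}
The archimedean places at which the pair is not near $(\infty,z)$ contribute $O(1)$. At a finite place, $|x|_v>1$ if and only if $|y|_v>1$. If $z$ is special, then $z$ is integral and $I$ never vanishes, so we are done.

Let $z=\infty$. At an archimedean place with $I=0$, we may take $\alpha$ to be a positive integer $p$. At a finite place with $|x|_v>1$, the isogeny of Tate curves is induced by $u\mapsto u^p$, with $p\ge1$ after a change of sign. In both cases $p$ divides $N$. Let $x_p$ be the invariant of the quotient of $E_x$ by the subgroup of order $p$ of the cyclic kernel. Its parameter $q$ at $v$ is the $p$th power of that of $x$. Hence
\[\lambda_{\infty,v}(x)=p^{-1}\lambda_{\infty,v}(x_p)+O(1),\]
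and if $p\le N^{1/3}$ then also
\[\lambda_{\infty,v}(y)=p^2N^{-1}\lambda_{\infty,v}(x)+O(1).\]
There are no error terms at finite places. The places with $p\le N^{1/3}$ contribute at most $N^{-1/3}h(x)+O(1)$. The rest contribute at most $N^{-1/3}\sum_{p\mid N}h(x_p)+O(1)$. Now apply \eqref{eq:Paz} and the divisor bound.
\end{proof}

\section{Runge's method with level structure}\label{sec:runge}

Fix $z$. Let $K=\Q$ if $z=\infty$, and otherwise let $K$ be the ring class field $\Q(\tau_z,z)$.

\subsection{Small quantities}

In this section and the next, all objects other than $z$, $K$ and the number of variables depend on an index which tends to infinity. So does a real parameter $H\to\infty$. We pass to subsequences freely.

A quantity is \emph{small} if it is at most $H^{o(1)}$. A polynomial over $\alg$ is small if its degree and the logarithmic height of its vector of coefficients are small. By the usual height inequalities \cite[Chapter~1]{BG}, sums, products and determinants formed from a small number of uniformly small polynomials are small. So are the factors of a small polynomial, once a coefficient is normalised to be $1$.

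\begin{lem}\label{lem:noether}
Let $\xi\in\alg^r$. After passing to a subsequence, there exist a $K$-irreducible variety $W\ni\xi$ of small degree and of dimension $k$, and linear forms $T=(T_1,\ldots,T_k)$ with small integer coefficients, with the following properties.
\begin{enumerate}
\item Along no subsequence does a non-zero small element of $K[T]$ vanish at $\xi$.
\item $K[W]$ is a finite extension of $K[T]$. If $\Psi$ is a small polynomial over $K$ in the coordinates and a variable $X$, monic in $X$, then every element of $K[W][X]/(\Psi)$ given by a small polynomial satisfies a small monic equation over $K[T]$.
\end{enumerate}
\end{lem}

\begin{proof}
Begin with the coordinates $T_1,\ldots,T_r$ and $s=r$. Suppose that, along some subsequence, a non-zero small element of $K[T_1,\ldots,T_s]$ vanishes at $\xi$. Pass to that subsequence, make the polynomial monic in $T_s$ by substitutions $T_i\mapsto T_i+c_iT_s$ with small integers $c_i$, and replace $s$ by $s-1$. This stops at some $s=k$ for which (1) holds.

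The $r-k$ equations obtained define an algebra $A$ which is free of small rank over $K[T_1,\ldots,T_k]$. Let $W$ be a component of its spectrum through $\xi$. It has dimension $k$, and small degree by B\'ezout's theorem. For (2), take characteristic polynomials on $A[X]/(\Psi)$.
\end{proof}

In particular, small elements of $K[W]$ have small minimal polynomials and traces over $K(T)$. A coordinate of $\xi$ of height $\gg H$ is therefore non-constant on each geometric component of $W$.

\subsection{Monodromy}

Let $W\subset Y(1)^r$ be irreducible over $\C$, with no constant coordinate. Analytic continuation of $j^{-1}$ on a dense open subset gives a monodromy group in $\PSL_2(\Z)^r$. Call two coordinates \emph{linked} if some $\Phi_N(x_i,x_k)$ vanishes on $W$. In that case $N\le\deg W$.

\begin{lem}\label{lem:mono}
Suppose that $\deg W\le B$, where $B\ge2$. For all but $B^{O(1)}$ primes $\ell$, the monodromy group surjects onto $\PSL_2(\F_\ell)$ in each coordinate, and onto $\PSL_2(\F_\ell)^2$ in each pair of coordinates that are not linked.
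\end{lem}

\begin{proof}
The general fibre of a coordinate projection has at most $B$ components. So the projected monodromy group has index at most $B$ in that of the image. For $\ell\ge5$, neither $\PSL_2(\F_\ell)$ nor its square has a proper subgroup of index less than $\ell$. This proves the first assertion for $\ell>\max\{B,3\}$, and reduces the second to the case of a non-modular curve $W\subset Y(1)^2$.

Triangulate the closure of $W$ in $(\PP^1)^2$ compatibly with its singular points and with the sets $x_i\in\PP^1(\R)$ and $x_i\in\{0,1728,\infty\}$. This takes $B^{O(1)}$ simplices \cite[Theorem~5.43]{BPR}. The dual graph gives generating loops, each of which crosses the sets $x_i\in\PP^1(\R)$ at most $B^{O(1)}$ times. Since $j^{-1}(\R)$ cuts $\h$ into the triangles of the $(2,3,\infty)$ reflection group, the monodromy group has generators with entries of size at most $\exp(B^{O(1)})$.

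The monodromy group is Zariski dense in $\PSL_2^2$, by Andr\'e's normality theorem \cite[Theorem~1]{Andre92}. So its two adjoint representations have different characters. The algebra generated by their direct sum has dimension at most $18$, and is therefore spanned by words of length at most $18$ in the generators. For some such word $(\gamma_1,\gamma_2)$, the integer $(\Tr\gamma_1)^2-(\Tr\gamma_2)^2$ is non-zero. It has $B^{O(1)}$ prime factors.

If $\ell>\max\{B,3\}$ and the image modulo $\ell$ is a proper subgroup, then by Goursat's lemma it is the graph of conjugation by an element of $\PGL_2(\F_\ell)$. So $\ell$ divides this integer.
\end{proof}

\subsection{Configurations}

Let $x=(x_1,\ldots,x_r)$ be non-special algebraic numbers and let $m$ be squarefree. A \emph{configuration} of level $m$ at $x$ is a set of ordered pairs of triples $(i,\ell,C)$, where $\ell\mid m$ is prime and $C\subset E_{x_i}$ is a subgroup of order $\ell$. Galois automorphisms act on pairs consisting of a point and a configuration.

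A choice of $\tau_i$ with $j(\tau_i)=x_i$ identifies these subgroups with lines in $\F_\ell^2$. This turns a configuration into a \emph{labelled configuration}. Write $j_C(\tau)$ for the invariant of the quotient of $\C/(\Z+\Z\tau)$ by the line $C$. Thus $j_{\langle\delta\rangle}(\tau)=j(\ell\tau)$, and the other $j_C(\tau)$ are the $j((\tau+b)/\ell)$.

The group
\[\mathbf G=\Bigl\{(g_{i,\ell})\in\prod_{i,\ell}\GL_2(\F_\ell):\det g_{i,\ell}\text{ is independent of }i\Bigr\}\]
acts on labelled configurations. Given $z_1,\ldots,z_r\in\{\infty,z\}$, let $\Pi\subset\mathbf G$ be the subgroup defined by
\[g_{i,\ell}\,\delta=\det(g_{i,\ell})\,\delta\ \text{ if }z_i=\infty,\qquad Q_z\circ g_{i,\ell}=\det(g_{i,\ell})\,Q_z\ \text{ if }z_i\ne\infty.\]
When each $x_i$ is near $z_i$ we choose $\tau_i$ as in Section~\ref{sec:cusp}. The labelling is then unique up to $\Pi$.

\begin{prop}\label{prop:runge}
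Suppose that $h(x_i)\asymp H$ for all $i$ and that $m$ is small. Let $W$ be given by Lemma~\ref{lem:noether} for $\xi=(t_{z_i}(x_i))_i$. Let $\mathfrak s$ be a configuration of level $m$ at $x$, and let $\cS$ be the $\mathbf G$-orbit of a labelling of $\mathfrak s$. Assume that the monodromy group of a geometric component of $W$ through $\xi$ is transitive on $\cS$.

Let $\Sigma\subset\cS$ be non-empty and $\Pi$-stable. Let $\cA$ be the set of $\sigma\in\Gal(\alg/K)$ such that each $\sigma x_i$ is near $z_i$ and the labelling of $\sigma\mathfrak s$ lies in $\Sigma$. Then, for the Haar probability measure,
\[\int_{\cA}\min_i\lambda_{z_i}(\sigma x_i)\,d\sigma\ll\Bigl(\frac{|\Sigma|}{|\cS|}\Bigr)^{1/r}H.\]
\end{prop}

\begin{proof}
Write $t_i=t_{z_i}(j(\tau_i))$ for the coordinates, and put $n=|\cS|$ and $n'=|\Sigma|$. Both are small.

\emph{Step 1: an algebraic function.} For $s\in\cS$ put
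\[w_s=\prod_{z_i=\infty}t_i^{\,m|s|}\prod_{((i,\ell,C),(i',\ell',C'))\in s}\bigl(u_0+u_1i+u_2i'+u_3j_C(\tau_i)+u_4j_{C'}(\tau_{i'})\bigr).\]
At a non-special point, the number $j_C(\tau_i)$ determines $\ell$ and $C$. We can therefore choose small integers $u_0,\ldots,u_4$ such that the $w_s$ take distinct values at $x$. Let $w\in\alg$ be the value belonging to $\mathfrak s$.

By the Weil pairing, the Galois group over $K(t)$ of the functions $j_C(\tau_i)$ acts through $\mathbf G$. These functions are integral over $\Z[j(\tau_i)]$, and the first factor of $w_s$ clears their poles. So
\[\Psi=\prod_{s\in\cS}(X-w_s)\]
lies in $K[t][X]$. It is small, because the $\Phi_\ell$ are small. Its roots on $W$ are distinct and are permuted transitively by monodromy. Hence it is irreducible over $K(W)$, and $K[W][X]/(\Psi)$ is a domain.

\emph{Step 2: a local factor.} Expand each $j_C(\tau_i)$ as a Puiseux series in $t_i$. The Galois group over $K((t_i))$ acts on these series through matrices of the shape defining $\Pi$, with determinant the cyclotomic character. For $z_i=\infty$ this is read off from the Tate curve. Otherwise the curve has potentially good reduction $E_z$, and the action on the torsion of the special fibre commutes with the complex multiplication, since $\tau_z\in K$. As $\Sigma$ is $\Pi$-stable,
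\[\Psi_\Sigma=\prod_{s\in\Sigma}(X-w_s)\in K[[t]][X].\]
The coefficients are holomorphic on a fixed polydisc about $t=0$. There they and the $w_s$ are bounded by $\exp(H^{o(1)})$.

By the quantitative Eisenstein theorem \cite{DvdP}, the first $M$ Puiseux coefficients of a root of a separable polynomial in two variables have height bounded polynomially in $M$ and in the degree and height of the polynomial. Apply this to the $\Phi_\ell$. It follows that the Taylor coefficients of $\Psi_\Sigma$ up to any small order have small height.

\emph{Step 3: the auxiliary polynomial.} Let $\theta$ be a linear form with small integer coefficients which generates $K(W)$ over $K(T)$, and let $d=[K(W):K(T)]$. Put $\Delta=\det(\Tr\theta^{a+b})_{0\le a,b<d}$, a non-zero small element of $K[T]$. The dual basis gives small $e_a\in K[T][\theta]$ with
\begin{equation}\label{eq:dual}
\Delta\cdot F=\sum_{a<d}e_a\Tr(\theta^aF)\qquad\text{for all }F\in K[W].
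\end{equation}
Let $M$ be a small integer, chosen below, and put $L=\lceil(2n'/n)^{1/k}M\rceil$. Consider
\[P=\sum_{a<d,\ b<n}p_{ab}(T)\,\theta^aX^b,\]
where $p_{ab}\in K[T]$ has degree less than $L$ in each variable. Let $\sum_{b<n'}F_b(t)X^b$ be the remainder of $P$ modulo $\Psi_\Sigma$, and let $F_b^{<M}$ be the part of $F_b$ of total degree less than $M$. We require
\[\Tr(\theta^aF_b^{<M})\in(T_1,\ldots,T_k)^M\qquad(a<d,\ b<n').\]
These are at most $dn'M^k$ linear equations of small height over $K$, in $dnL^k\ge2dn'M^k$ unknowns. Siegel's lemma gives a non-zero small solution.

The element $P$ is non-zero in the domain $K[W][X]/(\Psi)$. Its minimal polynomial over $K(T)$ is small and has non-zero constant term. So Lemma~\ref{lem:noether}(1) shows that $\eta=\Delta(\xi)P(\xi,w)\ne0$.

\emph{Step 4: the product formula.} Let $\sigma\in\cA$ and $\mu=\min_i\lambda_{z_i}(\sigma x_i)$. Then $\Psi_\Sigma(\sigma\xi,\sigma w)=0$, so $\sigma\eta=\sum_b(\Delta F_b)(\sigma\xi)(\sigma w)^b$. Estimate $F_b-F_b^{<M}$ by Cauchy's inequalities, and $\Delta F_b^{<M}$ by \eqref{eq:dual}. This gives
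\[\log|\sigma\eta|\le-M\mu+H^{o(1)}.\]
Since $w$ is a root of the monic polynomial $\Psi(\xi,X)$, at every place we have
\[\log|\eta|_v\le(kL+d_0)\log^+\|\xi\|_v+c_v.\]
Here $d_0$ is a small positive integer independent of $M$, the $c_v$ are non-negative, and $\sum_vc_v$ is small. The product formula yields
\[M\int_{\cA}\min_i\lambda_{z_i}(\sigma x_i)\,d\sigma\ll(kL+d_0)H+H^{o(1)}.\]
Take $M=nd_0$, and recall that $1\le k\le r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gcd}}\label{sec:gcd}

Suppose that the theorem fails for $z$ and $\epsilon$. Then there is a sequence of pairs $(x,y)$ for which $H=h(x)$ and $N=N(x,y)$ tend to infinity, $D=[\Q(x,y):\Q]$ is small, and $G_z(x,y)\ge\epsilon H$. By \eqref{eq:MW} we have $N\le H^{O(1)}$. By \eqref{eq:Paz}, any number joined to $x$ by an isogeny of degree $H^{O(1)}$ has height $(1+o(1))H$.

For a $K$-conjugate $c=(x_c,y_c)$ of $(x,y)$ and a set $\cA$ of such conjugates, put
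\[\mu(c)=\min\{\lambda_\infty(x_c),\lambda_z(y_c)\},\qquad\nu(\cA)=\frac1{H\,[K(x,y):K]}\sum_{c\in\cA}\mu(c).\]
By Lemma~\ref{lem:easy}, the essential places contribute at least $\epsilon H/2$ to $G_z(x,y)$. After replacing $(x,y,z)$ by a conjugate, the set of $c$ near $(\infty,z)$ with $I(c)\ne0$ has measure $\nu\ge\epsilon/2$.

For a constant $\gamma>0$, the conjugates with $\mu(c)<\gamma\max\{H,\lambda_\infty(x_c),\lambda_z(y_c)\}$ have measure $O(\gamma)$. Discarding them for a suitable $\gamma$, we obtain a set $\cC$ such that
\begin{equation}\label{eq:C}
\nu(\cC)\gg1,\qquad\text{and}\qquad I(c)\ne0,\quad\lambda_\infty(x_c)\asymp\lambda_z(y_c)\gg H\quad\text{for }c\in\cC.
\end{equation}
We may assume that $(x,y)\in\cC$. By \eqref{eq:I}, $N\gg H$.

\subsection{Pairs on a curve}

We need the quantitative Skolem--Abouza\"id theorem of Bartolom\'e \cite{Bartolome}, in the following weak form. Let $F\in\alg[X,Y]$ be irreducible of degree at most $d$, involving both variables, with $F(0,0)=0$. If $F(\alpha,\beta)=0$, then
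\begin{equation}\label{eq:skolem}
\sum_v\min\{\lambda_{0,v}(\alpha),\lambda_{0,v}(\beta)\}\ge\frac{h(\alpha)}{2d}-(2+d+h(F))^{O(1)}.
\end{equation}
Call a prime $\ell\ge5$ \emph{split} if $z=\infty$, or if the discriminant of $Q_z$ is a non-zero square modulo $\ell$. Such primes have positive density. For $z=\infty$, the only isotropic line of $Q_z$ in $\F_\ell^2$ is $\langle\delta\rangle$. For special $z$ and split $\ell$ there are two. They are exactly the lines $C$ for which $j_C(\tau_z)$ has the same discriminant as $z$.

\begin{lem}\label{lem:curve}
Along no subsequence is $(x,y)$ a zero of a non-zero small polynomial over $K$.
\end{lem}

\begin{proof}
Otherwise $(x,y)$ lies on an absolutely irreducible curve $W$ with a small equation over a field of small degree. Neither coordinate is constant on $W$, and $W$ is not modular because $N\gg H$. Write the equation in the coordinates $(t_\infty(x),t_z(y))$. By \eqref{eq:C} and Liouville's inequality, its constant term vanishes. So the closure of $W$ contains $(\infty,z)$.

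The number of conjugates of $(x,y,z)$ is small, and the invariants $I$ at essential places are $O(N)$ by \eqref{eq:I}. So only a small number of primes divide $N$ or one of these invariants. Choose a small split prime $\ell$ which divides none of them and satisfies the conclusion of Lemma~\ref{lem:mono} for $W$.

Let $C\subset E_x$ have order $\ell$. Let $X$ and $Y$ be the invariants of the quotients of $E_x$ and $E_y$ by $C$ and by its image. Then $(x,y,X,Y)$ lies on the curve
\[W'=\{(x,y)\in W,\ \Phi_\ell(x,X)=\Phi_\ell(y,Y)=0\},\]
which is irreducible by the choice of $\ell$. Fix an isotropic line $C_0$, and consider the functions
\[\varphi_0=1/x,\quad\varphi_1=x/X,\quad\varphi_2=t_z(y),\quad\varphi_3=\begin{cases}y/Y&\text{if }z=\infty,\\Y-j_{C_0}(\tau_z)&\text{otherwise.}\end{cases}\]
They have a common zero on the smooth completion of $W'$. Indeed, take a branch $(j(\tau),j(\tau'))$ of $W$ at $(\infty,z)$, with $X=j(\ell\tau)$ and $Y=j_{C_0}(\tau')$.

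We claim that, at our point,
\begin{equation}\label{eq:joint}
J:=\sum_v\min_{0\le i\le3}\lambda_{0,v}(\varphi_i)\ge H^{1-o(1)}.
\end{equation}
For a small integer $b$, put $\beta_b=\varphi_1+b\varphi_2+b^2\varphi_3$. For all but two values of $b$, the image of $W'$ under $(\varphi_0,\beta_b)$ is a curve to which \eqref{eq:skolem} applies. By elimination it has a small equation, of degree at most a small $d$ independent of $b$. Sum \eqref{eq:skolem} over $8d$ such values $b\le8d+2$. The total is at least $4H-H^{o(1)}$.

By Vandermonde's determinant, at each place all but two of these $b$ satisfy $\lambda_{0,v}(\beta_b)\le\min_{i\ge1}\lambda_{0,v}(\varphi_i)+c_v$, where $\sum_vc_v$ is small. So the total is at most $2H+8dJ+H^{o(1)}$. This proves \eqref{eq:joint}.

By Lemma~\ref{lem:easy}, the places which are not essential contribute $O(H^{3/4})$ to $J$. So at some essential place all the $|\varphi_i|$ are at most $\exp(-H^{1-o(1)})$. Work with the corresponding conjugates. Since $|X|/|x|$ is large, $C=\langle\delta\rangle$. If $z=\infty$, then likewise $aC=\langle\delta\rangle$. If $z$ is special, then $j_{aC}(\tau_z)$ is within $\exp(-H^{1-o(1)})$ of a singular modulus with the same discriminant as $z$, and so equals it by Liouville's inequality. In both cases $a\delta$ is isotropic modulo $\ell$. Thus $\ell\mid I$, contrary to the choice of $\ell$.
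\end{proof}

It follows that Proposition~\ref{prop:runge} applies to $(x,y)$ with $W$ the whole plane, whose monodromy group is $\PSL_2(\Z)^2$.

\subsection{Two conjugates near the cusp}

\begin{lem}\label{lem:two}
Let $c,c'\in\cC$. After passing to a subsequence, either $x_c,y_c$ are joined to $x_{c'},y_{c'}$ respectively by isogenies of small degree, or they are so joined to $y_{c'},x_{c'}$.
\end{lem}

\begin{proof}
Take $r=4$, the point $(x_c,y_c,x_{c'},y_{c'})$, the centre $(\infty,z,\infty,z)$, and $W$ from Lemma~\ref{lem:noether}. We use the geometric component through the point. Since $N\gg H$, the first two coordinates are not linked, and neither are the last two. If every coordinate is linked to another, we are done. So suppose that some coordinate is linked to no other.

Choose a small prime $\ell>D^8\log H$ which does not divide $N$ and satisfies the conclusion of Lemma~\ref{lem:mono}. Let $\mathfrak s$ record the two bijections which the isogenies induce on subgroups of order $\ell$. Then $\cS$ is the set of $(g,g')\in\PGL_2(\F_\ell)^2$ whose determinants equal $N$ modulo squares.

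A subdirect product of non-abelian simple groups is a product of diagonals. So the monodromy group modulo $\ell$ contains the whole factor belonging to the isolated coordinate. It also surjects onto the two factors belonging to the other isogeny. Hence it is transitive on $\cS$.

Put $J(g)=Q_z(g\delta)/\det g\in\F_\ell$. An element of $\Pi$ multiplies $J(g)$ and $J(g')$ by the same power of its determinant. Choose $(u,u')\ne(0,0)$ such that
\[\Sigma=\{(g,g')\in\cS:uJ(g)+u'J(g')=0\}\]
contains the labelling of $\mathfrak s$. This set is $\Pi$-stable. As $Q_z$ takes each value at most $2\ell$ times on $\F_\ell^2$, we have $|\Sigma|/|\cS|\ll1/\ell$. The integral in Proposition~\ref{prop:runge} is $\gg H/D^2$, so $D^{-2}\ll\ell^{-1/4}$. This contradicts the choice of $\ell$.
\end{proof}

Fix $c$. The bound in the lemma is uniform in $c'$, as one sees by choosing the worst $c'$ for each index. Divide $\cC$ according to the two alternatives, and keep the part of larger measure. We may thus assume, in addition to \eqref{eq:C}, that
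\[n_1(c,c'):=N(x_c,x_{c'})\le B,\qquad n_2(c,c'):=N(y_c,y_{c'})\le B\qquad(c,c'\in\cC),\]
where $B\ge D$ is small and tends to infinity.

Let $b_1,b_2$ be the matrices of the cyclic isogenies from $x_{c'},y_{c'}$ to $x_c,y_c$. By \eqref{eq:I}, we have $Q_\infty(b_1\delta)=0$. So $b_1\delta=e_1\delta$ with $e_1\mid n_1$. If $z=\infty$, then in the same way $Q_z\circ b_2=e_2^2Q_z$ with $e_2\mid n_2$.

If $z$ is special, then $b_2$ has entries $O(B^{1/2})$, and its M\"obius transformation moves $\tau_z$ by at most $\exp(-H^{1-o(1)})$. It therefore fixes $\tau_z$. In this case
\begin{equation}\label{eq:CM}
Q_z\circ b_2=n_2Q_z,\qquad\lambda_z(y_c)=\lambda_z(y_{c'})+O(1).
\end{equation}

Let $\cP_1$ be the set of primes dividing some $n_1(c,c')$. Define $\cP_2$ in the same way from $n_2$ if $z=\infty$, and put $\cP_2=\emptyset$ otherwise. Since the curves have no complex multiplication, $a_cb_1=\rho\,b_2a_{c'}$ with $\rho\in\Q$ and $\rho^2=n_1/n_2$. Apply both sides to $\delta$ and evaluate $Q_z$. We find that
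\begin{equation}\label{eq:pattern}
\ell\mid I(c)\iff\ell\mid I(c')\qquad\text{for }c,c'\in\cC\text{ and }\ell\notin\cP_1\cup\cP_2.
\end{equation}

\subsection{Conjugates in the isogeny trees}

Put $Y=(\log B\cdot\log H)^{1/2}$. Then $Y/\log B\to\infty$, and the product of the primes up to $Y$ is small.

\begin{lem}\label{lem:tree}
There exist subgroups $L_\ell\subset E_x$ of order $\ell$ defined over $K(x)$ and integers $e_\ell\in\{1,2\}$, for $\ell\in\cP_1$, with the following property. Write $L_\ell(c)$ for the conjugate of $L_\ell$ at $c$. Outside a subset of $\cC$ of measure at most $\nu(\cC)/3$, the numbers
\[\log\lambda_\infty(x_c)+\sum_{\substack{\ell\in\cP_1,\ \ell\le Y\\L_\ell(c)=\langle\delta\rangle}}e_\ell\log\ell\]
lie in an interval of length $O(1)$. If $z=\infty$, the same holds for $y$ and $\cP_2$.
\end{lem}

\begin{proof}
Let $\ell\in\cP_1$. The $K$-conjugates of $x$ isogenous to a given $x_c$ determine a finite set of vertices in the tree of homothety classes of $\ell$-adic lattices. The greatest distance $R_\ell\ge1$ from one of these vertices to the others is the same for each of them, by Galois conjugation. So they all lie at distance $R_\ell/2$ from the midpoint $o_\ell$ of a diameter.

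For $d\le\lceil R_\ell/2\rceil$, the first $d$ edges from $x_c$ towards $o_\ell$ define a cyclic subgroup of order $\ell^d$. Its formation commutes with $\Gal(\alg/K)$. Let $L_\ell(c)$ be the subgroup for $d=1$. Let $d_\ell(c)\ge0$ be the largest $d$ for which the subgroup is generated by $\delta/\ell^d$.

The quotient of $E_x$ by the subgroup of order $\ell^d$ has an invariant of height $O(H)$, by \eqref{eq:MW} and \eqref{eq:Paz}. If $d_\ell(c)\ge d$ and $x_c=j(\tau_c)$, then its conjugate at $c$ is $j(\ell^d\tau_c)$. Hence
\begin{equation}\label{eq:depth}
\nu\{c\in\cC:d_\ell(c)\ge d\}\ll\ell^{-d}.
\end{equation}

The isogenies between the $x_c$ preserve the line $\Q\delta$. For a lattice, consider its covolume divided by the squared length of its generator on this line. For the lattice of $x_c$ this is $\im\tau_c$. Passing to the quotient by $\langle\delta\rangle$ multiplies it by $\ell$, and any other step in the tree divides it by $\ell$. So a path without backtracking first ascends and then descends. Applied to the paths from $x_c$ to the $o_\ell$, this shows that
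\begin{equation}\label{eq:busemann}
\log\im\tau_c+\sum_{\ell\in\cP_1}\min\{2d_\ell(c),R_\ell\}\log\ell
\end{equation}
is independent of $c\in\cC$. There is only one ascending path of given length from $o_\ell$, so we also have
\begin{equation}\label{eq:top}
d_\ell(c)=d_\ell(c')=0\implies\ell\nmid n_1(c,c').
\end{equation}

Put $e_\ell=\min\{2,R_\ell\}$, and let $A$ be a large constant. By \eqref{eq:depth}, the function $\sum_\ell\max\{d_\ell-1,0\}\log\ell$ has integral $O(1)$. So it is at most $A$ outside a set of measure $O(1/A)$. It remains to make the contribution of the primes $\ell>Y$ to \eqref{eq:busemann} constant.

Every $\cA\subset\cC$ has a subset $\cA_0$ with at most $1+\log_2D$ elements such that each prime dividing $n_1$ for a pair from $\cA$ does so for a pair from $\cA_0$. To see this, let $S$ be a set of primes. Being joined by an isogeny whose degree is supported on $S$ is a Galois-invariant equivalence relation on the $K$-conjugates of $x$, so its classes have equal size. Fix $c_0\in\cA$, and successively choose $c_i\in\cA$ so that $n_1(c_0,c_i)$ has a new prime factor. Adjoining the prime factors of $n_1(c_0,c_i)$ to $S$ at least doubles the class of $x_{c_0}$. So the process stops after at most $\log_2D$ steps.

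Taking $\cA=\cC$ gives $|\cP_1|\ll(\log B)^2$. By Mertens' theorem, the sum of $1/\ell$ over the $\ell\in\cP_1$ with $\ell>\log B$ is then $O(1)$. Let $\cA$ now be the set of $c$ for which at most $A$ of these primes have $d_\ell(c)>0$. Its complement has measure $O(1/A)$ by \eqref{eq:depth}.

By \eqref{eq:top} applied to $\cA_0$, only $O(A\log B)$ primes $\ell>Y$ divide $n_1$ for a pair from $\cA$. For every other $\ell>Y$, the function $d_\ell$ is constant on $\cA$. Discard the $c$ with $d_\ell(c)>0$ for one of the former primes. They have measure $O(A\log B/Y)=o(1)$. The lemma follows on taking $A$ large.
\end{proof}

\subsection{End of the proof}

The sum of $1/\ell$ over the split primes $\ell\le Y$ tends to infinity. After passing to a subsequence, the same is true either of the primes outside $\cP_1\cup\cP_2$ or of those inside it.

Suppose first that it is true of those outside, and let $m$ be their product. Let $\mathfrak s$ record, for $\ell\mid m$, the pairs of subgroups $C\subset E_x$ and $C'\subset E_y$ of order $\ell$ such that the isogeny maps $C$ into $C'$. For $\ell\nmid N$ this is an element of $\PGL_2(\F_\ell)$ with given determinant modulo squares. For $\ell\mid N$ it amounts to the kernel and the image of $a$ modulo $\ell$. In both cases $\SL_2(\F_\ell)^2$ is transitive on the possibilities, so Proposition~\ref{prop:runge} applies.

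The condition $\ell\mid I$ says that $\langle\delta\rangle$ is paired with an isotropic line. It is $\Pi$-stable, and it holds for a proportion of $\cS$ between $1/(\ell+1)$ and $3/(\ell+1)$, independently for different $\ell$. By \eqref{eq:pattern}, the labellings at all $c\in\cC$ lie in a $\Pi$-stable set $\Sigma$ with
\[\frac{|\Sigma|}{|\cS|}\le\prod_{\ell\mid m}\Bigl(1-\frac1{\ell+1}\Bigr)\to0.\]
Proposition~\ref{prop:runge} gives $\nu(\cC)\to0$, contradicting \eqref{eq:C}.

Suppose instead that the sum over $\cP_1\cup\cP_2$ tends to infinity. Let $\mathfrak s$ record the subgroups of Lemma~\ref{lem:tree}, in $E_x$ for $\ell\in\cP_1$ and in $E_y$ for $\ell\in\cP_2$, with $\ell\le Y$. Then $\cS$ is a product of projective lines, on which monodromy is again transitive.

Let $S$ be the function on $\cS$ given by the sum over primes in Lemma~\ref{lem:tree} for $x$, minus the corresponding sum for $y$. It is $\Pi$-invariant. By that lemma, \eqref{eq:C} and \eqref{eq:CM}, the values of $S$ on a subset of $\cC$ of measure at least $\nu(\cC)/3$ lie in an interval of bounded length. Let $\Sigma$ be the preimage of this interval.

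For the uniform measure on $\cS$, the function $S$ is a sum of independent variables. Each equals $\pm e_\ell\log\ell$ with probability $1/(\ell+1)$ and is zero otherwise. By the Kolmogorov--Rogozin inequality \cite{Rogozin}, $S$ lies in any interval of length $1/2$ with probability $O\bigl((\sum1/(\ell+1))^{-1/2}\bigr)$. So $|\Sigma|/|\cS|\to0$, and Proposition~\ref{prop:runge} again contradicts \eqref{eq:C}. This proves Theorem~\ref{thm:gcd}.\qed

\section{Ax--Schanuel for $Y(1)^n\times\G^k$}\label{sec:ax}

Let $U=\h^n\times\C^k$ with $k\ge0$, let $\pi\colon U\to Y(1)^n\times\G^k$ be given by $j$ and $\exp$, and fix a subvariety $V$ of the target. A \emph{component} is an irreducible analytic component $A$ of the intersection of $\pi^{-1}(V)$ with an algebraic set. Its \emph{defect} $\df A$ is the dimension of its Zariski closure minus $\dim A$. It is \emph{optimal} if every strictly larger component has larger defect. Every component lies in an optimal one whose defect is no larger.

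A weakly special subvariety of $U$ is a product $S_1\times S_2$. Here $S_1\subset\h^n$ is defined by fixing coordinates and by equations $\tau_l=g\tau_i$ with $g\in\GL_2^+(\Q)$, and $S_2\subset\C^k$ is a translate of a rational subspace. We use Ax--Schanuel in the following form.

\begin{thm}[{\cite[Proposition~3.5]{PT}}]\label{thm:AS}
An optimal component is Zariski dense in a weakly special subvariety of $U$.
\end{thm}

The next lemma is proved by the argument which Habegger and Pila \cite{HP16} use for $Y(1)^n$.

\begin{lem}\label{lem:uniform}
There exists $N_1=N_1(V)$ with the following property. Let $A$ be an optimal component, dense in the weakly special subvariety $S_1\times S_2$. Then either $\Phi_N(j(\tau_i),j(\tau_l))$ vanishes on $A$ for some $i\ne l$ and $N\le N_1$, or $S_1$ is defined by fixing coordinates only.
\end{lem}

\begin{proof}
Consider the definable family of sets $S\subset U$ defined as above, but with $g\in\SL_2(\R)$ and with arbitrary affine subspaces. Let $\cV$ be the intersection of $\pi^{-1}(V)$ with an open set which contains a fundamental domain and on which $\pi$ is definable. For $p\in S\cap\cV$, put $\df_p(S)=\dim S-\dim_p(S\cap\cV)$.

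Call $(S,p)$ \emph{good} if two conditions hold. First, $S\cap\cV$ is a $C^1$ manifold near $p$. Second, if $S'\ne S$ in the family contains a neighbourhood of $p$ in $S\cap\cV$, then $\df_q(S')>\df_p(S)$ for some $q\in S\cap\cV$ arbitrarily close to $p$. Goodness is a definable condition.

If $(S,p)$ is good, then $S$ is weakly special. Indeed, the component of $S\cap\pi^{-1}(V)$ through $p$ lies in an optimal one of defect at most $\df_p(S)$. The weakly special $S'$ given by Theorem~\ref{thm:AS} has $\df_q(S')\le\df_p(S)$ for all $q\in S\cap\cV$ near $p$. So $S'=S$.

Conversely, let $A$ be optimal and dense in the weakly special $S$. After translating by $\SL_2(\Z)^n\times(2\pi i\Z)^k$, choose $p\in A\cap\cV$ at which $S\cap\cV$ is smooth. If $(S,p)$ were not good, there would be an $S'\supsetneq S$ such that a component of $S'\cap\pi^{-1}(V)$ contains $A$ and has dimension at least $\dim S'-\df A>\dim A$. This contradicts optimality.

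Now consider the $g\in\SL_2(\R)$ such that $\tau_l=g\tau_i$ holds, with $\tau_i$ non-constant, on some $S$ belonging to a good pair. They form a definable set, and each is proportional to a rational matrix. A countable definable set is finite, and this bounds the levels.
\end{proof}

\section{Tuples in one isogeny class}\label{sec:tuples}

\subsection{Arithmetic estimates}

A single relation already bounds the heights.

\begin{prop}\label{prop:height}
Let $f=R(j)$ be admissible and $n\ge2$. There exists $\kappa$ with the following property. Let $x_1,\ldots,x_n\in\alg$ be pairwise isogenous, with $N(x_i,x_k)>\kappa$ for $i\ne k$. Suppose that $R(x_1),\ldots,R(x_n)$ are finite, non-zero and multiplicatively dependent. Then, with $D=[\Q(x_1,\ldots,x_n):\Q]$,
\[h(x_i)\le(2D)^\kappa,\qquad N(x_i,x_k)\le(2D)^\kappa\qquad\text{for all }i,k.\]
The same holds, with $\kappa=\kappa(V)$, if the condition on the $R(x_i)$ is replaced by $x\in V$ for a variety $V$ as in Theorem~\ref{thm:pure}.
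\end{prop}

\begin{proof}
By \eqref{eq:MW} and \eqref{eq:Paz}, it suffices to bound one of the heights. For singular moduli this follows from Siegel's class number bound and the standard height estimate; see \cite[\S5]{PT}. So suppose that the $x_i$ are not special. We claim that
\begin{equation}\label{eq:local}
\lambda_{\infty,v}(x_1)\ll\sum_{k\ne1}\ \sum_{z\in Z\cup\{\infty\}}\lambda_{z,v}(x_k)+c_v,
\end{equation}
where $Z$ is a fixed finite set of singular moduli, $c_v\ge0$ and $\sum_vc_v=O(1)$.

If $\prod R(x_i)^{a_i}=1$, renumber so that $|a_1|$ is maximal. Then
\[\bigl|\log|R(x_1)|_v\bigr|\le\sum_{k\ne1}\bigl|\log|R(x_k)|_v\bigr|.\]
This gives \eqref{eq:local}, because $R$ has a zero or pole at $\infty$ and its other zeros and poles are special. The constants do not depend on the $a_i$.

For $V$, each component of the locus $x_1=\infty$ in the closure is covered by countably many hyperplanes $x_k=z$ with $k\ne1$ and $z$ special or $\infty$. It therefore lies in one of them, and \eqref{eq:local} follows from the Nullstellensatz.

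In \eqref{eq:local} we may replace each $\lambda_{z,v}(x_k)$ by its minimum with $\lambda_{\infty,v}(x_1)$. Summing over $v$ gives $h(x_1)\ll\sum_{k,z}G_z(x_1,x_k)+1$. Now apply Theorem~\ref{thm:gcd} with $\epsilon$ sufficiently close to $0$.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the $R(x_i)$ satisfy two independent relations. If the $x_i$ are transcendental, then the relations hold along a special curve, and we specialise to a non-special algebraic point of it. So we may assume that $x\in\alg^n$.

There are two distinct minimal dependent sets of indices. Delete the coordinates outside their union. At least two remain, and we keep the letter $n$. Take $N_0$ larger than the constants of Proposition~\ref{prop:height} and of Lemma~\ref{lem:uniform} for $V_n$, for each of the finitely many values that $n$ can now have. Let $D=[\Q(x):\Q]$.

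By Proposition~\ref{prop:height} and \cite[Corollary~3.2]{LM}, the two minimal sets support independent relations
\[\prod_iR(x_i)^{a_{1i}}=\prod_iR(x_i)^{a_{2i}}=1\]
with exponents of size $(2D)^{O(1)}$. Every coordinate occurs in at least one of them.

Consider the set of $(g_2,\ldots,g_n,b_1,b_2;\tau,u)$, with $g_i\in\GL_2^+(\R)$, $b_l\in\R$, each $\tau_i$ in the standard fundamental domain and $0\le\im u_i<2\pi$, such that $f(\tau_i)=\exp u_i$ and
\begin{equation}\label{eq:system}
\tau_i=g_i\tau_1\quad(2\le i\le n),\qquad\sum_ia_{li}u_i=2\pi\sqrt{-1}\,b_l\quad(l=1,2).
\end{equation}
It is a fibre of a definable family with parameters $a_{li}$. The conjugates of $x$ over the field of definition of $R$ give points of this set with $\gg D$ distinct values of $(\tau,u)$. Their coordinates $(g,b)$ can be taken rational, of multiplicative height $(2D)^{O(1)}$, by Proposition~\ref{prop:height} and \cite[Lemma~5.2]{HP12}.

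Suppose that $D$ is large. Then \cite[Corollary~7.2]{HP16} gives a continuous path in the set, real analytic on $(0,1)$, along which $(g,b)$ is semialgebraic and $(\tau,u)$ is non-constant. The path $(\tau,u)$ starts at a preimage of a conjugate of $x$. The Zariski closure $\Gamma$ of the path $(g,b)$ has dimension at most $1$. Let $s\ge1$ be the number of coordinates $\tau_i$ which vary along the path.

Consider all $(\tau,u)$ which satisfy \eqref{eq:system} for some $(g,b)\in\Gamma$ with the $g_i$ invertible, and in which $\tau_i$ and $u_i$ take their values on the path whenever $\tau_i$ is constant on it. This constructible set has dimension at most $s$. Indeed, if $s=n$, then for given $(g,b)$ there is one parameter for $\tau$ and there are $n-2$ for $u$. If $s<n$, then $(g,b)$ determines $\tau$, and the $s$ remaining coordinates of $u$ satisfy a non-trivial linear equation.

So the path $(\tau,u)$ lies in a component of defect at most $s-1$, and hence in an optimal component $A$ with $\df A\le s-1$. Let $S_1\times S_2$ be as in Lemma~\ref{lem:uniform}. Since $\pi(A)$ contains a point above a conjugate of $x$, the first alternative of that lemma is excluded. Hence $\dim S_1\ge s$. The projection $A\to S_2$ has discrete fibres, because $f$ is not constant. Therefore
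\[\df A=\dim S_1+\dim S_2-\dim A\ge s,\]
a contradiction.

Thus $D$ is bounded. By Proposition~\ref{prop:height}, so are the $N(x_i,x_k)$. Enlarging $N_0$ once more, no such tuple exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Argue in the same way, omitting $u$ and $b$ and imposing $j(\tau)\in V$. If $D$ is large, we obtain a path in an optimal component $A$, and $S_1$ is defined by fixing coordinates only.

If $s=n$, the constructible set above has dimension at most $2$, so $\df A\le1$. But $S_1=\h^n$, so $\df A\ge n-\dim V\ge2$, which is absurd. If $s<n$, the set has dimension at most $1$, so $\df A=0$ and $A=S_1$. Then $V$ contains a coordinate line through a conjugate of $x$, and hence one through $x$. For all other points $D$ is bounded, and we conclude as before.
\end{proof}

\section{The Zilber--Pink conjecture}\label{sec:ZP}

The special subvarieties of $Y(1)^n\times\G^n$ are the products $M\times T$, where $M\subset Y(1)^n$ is special and $T\subset\G^n$ is a torsion coset. In Pink's form, the conjecture for $V_n$ says that its intersections with the special subvarieties of codimension greater than $n$ are not Zariski dense in it. A special curve $M$ is \emph{strongly special} if no coordinate is constant on it. Its points have pairwise isogenous coordinates, and $M\times T$ has codimension greater than $n$ exactly when $T$ has codimension at least $2$. Theorem~\ref{thm:main} therefore gives the following.

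\begin{cor}\label{cor:pink}
Let $f$ be admissible and $n\ge2$. The union of the sets $V_n\cap(M\times T)$, over all strongly special curves $M$ and all torsion cosets $T$ of codimension at least $2$, lies in finitely many hypersurfaces $\Phi_N(x_i,x_k)=0$. In particular, it is not Zariski dense in $V_n$.
\end{cor}

\begin{remark}\label{rmk:sharp}
Isogenous pairs are dense on every plane curve with no constant coordinate, because $\GL_2^+(\Q)$ is dense in $\GL_2^+(\R)$. On the curve $x_1x_2=1$ they satisfy one relation and have unbounded $N(x_1,x_2)$. So the rank $n-1$ in Theorem~\ref{thm:main} cannot be raised.

Nor is the union in Corollary~\ref{cor:pink} finite in general. We have $\Phi_2(X,0)=(X-54000)^3$. Suppose that $x+y=54000$, and let $x_1,x_2,x_3$ and $y_1,y_2,y_3$ be the roots of $\Phi_2(x,X)$ and $\Phi_2(y,X)$. Then
\[x_1x_2x_3=y^3,\qquad y_1y_2y_3=x^3.\]
The isogenous pairs on this line give infinitely many $8$-tuples of pairwise isogenous $j$-invariants with two independent relations.
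\end{remark}

Our results fall short of the full Zilber--Pink conjecture for $V_n$ in three ways. We do not describe the atypical intersections inside the finitely many exceptional hypersurfaces. We do not treat tuples meeting several isogeny classes. We also need $f$ to be admissible. The last restriction comes from the method. If $z$ is not special, then for almost all $\ell$ the Galois group is transitive on the lines of $E_z[\ell]$, and there is no analogue of the condition $\ell\mid I$.

\begin{thebibliography}{99}

\bibitem{AndreG} Y.~Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem{Andre92} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

\bibitem{AEF} V.~Aslanyan, S.~Eterovi\'c and G.~Fowler, \emph{Multiplicative relations among differences of singular moduli}, arXiv:2308.12244.

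\bibitem{Bartolome} B.~Bartolom\'e, \emph{The Skolem--Abouza\"id theorem in the singular case}, Rend. Lincei Mat. Appl. \textbf{26} (2015), 263--289.

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem{BP} Yu.~Bilu and P.~Parent, \emph{Runge's method and modular curves}, Int. Math. Res. Not. (2011), 1997--2027.

\bibitem{Bombieri} E.~Bombieri, \emph{On Weil's ``th\'eor\`eme de d\'ecomposition''}, Amer. J. Math. \textbf{105} (1983), 295--308.

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{BCZ} Y.~Bugeaud, P.~Corvaja and U.~Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.

\bibitem{DO} C.~Daw and M.~Orr, \emph{Zilber--Pink in a product of modular curves assuming multiplicative degeneration}, Duke Math. J. \textbf{174} (2025), 2877--2926.

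\bibitem{DvdP} B.~Dwork and A.~van der Poorten, \emph{The Eisenstein constant}, Duke Math. J. \textbf{65} (1992), 23--43.

\bibitem{Edixhoven} B.~Edixhoven, \emph{Special points on the product of two modular curves}, Compositio Math. \textbf{114} (1998), 315--328.

\bibitem{Elkies} N.~Elkies, \emph{On elliptic $K$-curves}, in: Modular curves and abelian varieties, Progr. Math. 224, Birkh\"auser, 2004, 81--91.

\bibitem{Fowler} G.~Fowler, \emph{Multiplicative independence of modular functions}, arXiv:2005.13328.

\bibitem{GR} \'E.~Gaudron and G.~R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. \textbf{89} (2014), 343--403.

\bibitem{HP12} P.~Habegger and J.~Pila, \emph{Some unlikely intersections beyond Andr\'e--Oort}, Compos. Math. \textbf{148} (2012), 1--27.

\bibitem{HP16} P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 813--858.

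\bibitem{Levin} A.~Levin, \emph{Variations on a theme of Runge: effective determination of integral points on certain varieties}, J. Th\'eor. Nombres Bordeaux \textbf{20} (2008), 385--417.

\bibitem{LM} T.~Loher and D.~Masser, \emph{Uniformly counting points of bounded height}, Acta Arith. \textbf{113} (2004), 277--297.

\bibitem{semiab} \emph{On the Zilber--Pink conjecture for complex semiabelian varieties}, preprint, arXiv:2612.22379.

\bibitem{OpenAI} OpenAI, \emph{Quaternionic division points on curves in the Siegel threefold} and \emph{Elliptic squares and Zilber--Pink for curves in $\mathcal A_2$}, preprints, 2026, \url{https://github.com/openai/math}.

\bibitem{Papas24} G.~Papas, \emph{Zilber--Pink in $Y(1)^n$: beyond multiplicative degeneration}, preprint, 2024.

\bibitem{Papas26} G.~Papas, \emph{The Zilber--Pink conjecture for curves in $Y(1)^3$}, arXiv:2611.39180.

\bibitem{Pazuki} F.~Pazuki, \emph{Modular invariants and isogenies}, Int. J. Number Theory \textbf{15} (2019), 569--584.

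\bibitem{PT} J.~Pila and J.~Tsimerman, \emph{Multiplicative relations among singular moduli}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{17} (2017), 1357--1382.

\bibitem{Rogozin} B.~A.~Rogozin, \emph{An estimate for concentration functions}, Theory Probab. Appl. \textbf{6} (1961), 94--97.

\end{thebibliography}

\end{document}
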